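# Isometric embeddings of noncommutative Orlicz spaces and Lamperti's theorem without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Phi$ be an Orlicz function satisfying the $\Delta_2$-condition and not proportional to $t^2$. We prove that every linear isometry (not necessarily surjective) of the Orlicz space $L_\Phi(\mathcal M,\tau)$ over an atomless semifinite von Neumann algebra into itself, with respect to the Luxemburg norm, is a weighted Jordan $*$-monomorphism. This extends Yeadon's theorem from $L_p$-spaces to Orlicz spaces. It is new even for $L_\Phi(0,1)$, where it settles a case left open by Randrianantoanina in 1998. For the Mazur–Orlicz $F$-norm we obtain the same description over all semifinite algebras and for every non-quadratic $\Phi$, which removes the convexity assumption from the theorems of Lamperti and of Fang, He and Huang.

## 1. Introduction

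Let $(\mathcal M,\tau)$ and $(\mathcal N,\nu)$ be von Neumann algebras with semifinite faithful normal traces. We call a linear mapping $T:L_\Phi(\mathcal M,\tau)\to L_\Phi(\mathcal N,\nu)$ *elementary* if
$$T(x)=ubJ(x)$$
for all $x\in\mathcal M$ with $\tau$-finite support. Here $J:\mathcal M\to\mathcal N$ is a normal Jordan $*$-monomorphism, $b\ge0$ is affiliated with $\mathcal N$ and commutes with $J(\mathcal M)$, and $u\in\mathcal N$ satisfies $u^*u=s(b)=J(\mathbf 1)$. Yeadon [22] proved that all isometries between noncommutative $L_p$-spaces, $1\le p<\infty$, $p\ne2$, are elementary.

### 1.1. Lamperti's theorem without convexity

Lamperti [14] described the linear mappings of function spaces which preserve the modular $\int\Phi(|x|)$, assuming that $\Phi(\sqrt t)$ is strictly convex or strictly concave. Under the same assumption, Fang, He and Huang [7] obtained the noncommutative version from the equality case of Jensen's trace inequality. They also identified these mappings with the isometries for the Mazur–Orlicz $F$-norm. The case $\Phi(t)=\log(1+t)$ was treated in [9].

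Without this assumption there is no inequality whose equality case detects disjointness. Nevertheless, the only exception is the Hilbert space. We call $\Phi$ *exceptional* if, for some $\beta>1$ and $p_1,p_2>0$,
$$\Phi=\Phi_1+\Phi_2,\qquad \Phi_j\ge0,\qquad \Phi_j(\beta t)=\beta^{p_j}\Phi_j(t).\tag{1.1}$$

**Theorem 1.1.** *Let $\Phi:[0,\infty)\to[0,\infty)$ be continuous and non-decreasing, vanish exactly at $0$, and not be proportional to $t^2$. Then every linear isometry $T:L_\Phi(\mathcal M,\tau)\to L_\Phi(\mathcal N,\nu)$ for the Mazur–Orlicz $F$-norms is elementary. If $\Phi$ is not exceptional, then $b=J(\mathbf 1)$ and $\nu\circ J=\tau$.*

### 1.2. Isometries for the Luxemburg norm

For convex $\Phi$, the natural problem concerns the Banach space $L_\Phi$ with the Luxemburg norm. It is much harder, since an isometry is only known to preserve one level set of the modular.

Surjective isometries were described by Lumer [15], Zaidenberg [23], and Kalton and Randrianantoanina [13], and in the noncommutative setting by Huang and Sukochev [10]. Their methods depend on surjectivity. Indeed, isometric embeddings between different symmetric spaces are often not elementary [8, 11].

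Randrianantoanina [18], extending an observation of Kamińska, proved that isometries of $L_\Phi(0,1)$ into itself preserve disjointness when $\Phi$ is a sufficiently regular $C^2$-function and $\Phi''(0+)$ is $0$ or $\infty$. The remaining case, which includes $t^2+t^3$, is left open in [18, Section 5]. Her differential technique was recently adapted to sequence spaces in [17].

Our main result requires no smoothness and no commutativity. By an *Orlicz function* we mean a convex function $\Phi:[0,\infty)\to[0,\infty)$ vanishing exactly at $0$. We write $\Phi\in\Delta_2$ if $\Phi(2t)\le C\Phi(t)$ for all $t>0$.

**Theorem 1.2.** *Let $\Phi\in\Delta_2$ be an Orlicz function not proportional to $t^2$. Assume that $\mathcal M$ is atomless and $\nu(\mathbf 1)\le\tau(\mathbf 1)\le\infty$. Then every linear isometry $T:L_\Phi(\mathcal M,\tau)\to L_\Phi(\mathcal N,\nu)$ for the Luxemburg norms preserves the modular and is elementary. If $\Phi$ is not exceptional, then $b=J(\mathbf 1)$ and $\nu\circ J=\tau$.*

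**Corollary 1.3.** *For such $\Phi$, every linear isometry of the real or complex space $L_\Phi(0,1)$ or $L_\Phi(0,\infty)$ into itself preserves disjointness.*

The trace condition is automatic for self-mappings and when $\tau(\mathbf 1)=\infty$. The theorem fails if the trace condition, the $\Delta_2$-condition or atomlessness is omitted (Remark 5.6).

The proof has two parts. In Section 4 we show that $T$ preserves the modular on the unit ball. In Section 5 we pass from the unit ball to the whole space, by means of a spectral averaging estimate for sign-indefinite perturbations.

## 2. Preliminaries

### 2.1. Measurable operators

We refer to [5, 6] for background. We write $\mu(y)$ for the singular value function, and put $d(t;y)=\nu(e^{|y|}(t,\infty))$ and $\operatorname{rk}y=\nu(s(y))$. The bounded operators of finite rank form the ideal $\mathcal F$, and the subscript $h$ denotes self-adjoint elements. Operators $y,z$ are *disjoint* if $y^*z=yz^*=0$.

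Passing to $y^\sharp=\begin{pmatrix}0&y\\y^*&0\end{pmatrix}$, with the trace $\nu\otimes\frac12\mathrm{Tr}$, preserves singular values, disjointness and the total trace. This allows us to work with self-adjoint operators. Functions such as $\Phi$ are extended evenly to $\mathbb R$, and $r_i$ denote independent random signs.

We use the following facts.

**(P1)** We have $|\nu(yz)|\le\int\mu(y)\mu(z)$ and $d(s+t;y+z)\le d(s;y)+d(t;z)$. In particular, $|d(t;y+z)-d(t;y)|\le\operatorname{rk}z$.

**(P2)** Let $f$ be even, convex and $C^1$, with $f(0)=0$. By (P1) and Young's inequality,
$$\nu(f(y+z))\ge\nu(f(y))+\nu(f'(y)z)$$
for self-adjoint $y,z$ such that $f'(y)y$ and $f'(y)z$ are integrable.

**(P3)** ([7, Theorem 1.2].) If $f$ is continuous and strictly increasing, $f(0)=0$ and $f(\sqrt t)$ is concave, then
$$\mathbb E\,\nu\Big(f\Big(\Big|\sum r_iy_i\Big|\Big)\Big)\le\sum\nu(f(|y_i|)).$$
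For $0<p<\infty$, $p\neq2$, the equality $\|y+z\|_p^p+\|y-z\|_p^p=2\|y\|_p^p+2\|z\|_p^p<\infty$ implies that $y,z$ are disjoint.

**(P4)** Let $c,b$ be self-adjoint, with $b$ bounded. By Duhamel's formula, $s\mapsto e^{i\theta(c+sb)}$ is entire of exponential type at most $|\theta|\|b\|_\infty$. By Hölder's inequality, its $k$-th derivative at real $s$ has $L_q$-norm at most $|\theta|^k\|b\|_{kq}^k$. Consequently, $\|g(c+b)-g(c)\|_q\le C_g\|b\|_q$ if $g'\in C_c^\infty$ and $1\le q\le\infty$.

### 2.2. Orlicz spaces

Put $\rho_\Phi(x)=\tau(\Phi(|x|))$, abbreviated to $\rho(x)$, and use the same notation over every algebra. The space $L_\Phi$ consists of all $x$ with $\rho(tx)<\infty$ for some $t>0$.

The Mazur–Orlicz $F$-norm is $\inf\{t>0:\rho(x/t)\le t\}$. A linear mapping is isometric for it if and only if it preserves $\rho$. This follows from [7, Lemma 2.1], which says that $\rho(x)\le t$ exactly when $tx$ has $F$-norm at most $t$.

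The Luxemburg norm is $\|x\|=\inf\{t>0:\rho(x/t)\le1\}$. For an Orlicz function $\Phi\in\Delta_2$, fix an integer $N\ge2$ such that
$$t\Phi'(t)\le(N-1)\Phi(t),\qquad \lambda\Phi(t)\le\Phi(\lambda t)\le\lambda^{N-1}\Phi(t)\quad(\lambda\ge1).\tag{2.1}$$
Then $\rho$ is Lipschitz on bounded sets, and $\rho(x_n)$ tends to $0$ (or $1$) if and only if $\|x_n\|$ does. The operators $x\in\mathcal F$ for which $|x|$ has finite spectrum are dense.

### 2.3. Deny's theorem

For a positive measure $\lambda$ on $(0,\infty)$, put $(\lambda\star\Phi)(t)=\int\Phi(st)\,d\lambda(s)$.

Deny's theorem ([4]; see [16, Chapter 8]) states the following. If $\lambda$ is not concentrated at $1$, then every continuous non-negative solution of $\lambda\star\Phi=\Phi$ has the form $t^{p_1}P_1(t)+t^{p_2}P_2(t)$, where $P_j\ge0$ and $P_j(st)=P_j(t)$ for $s\in\operatorname{supp}\lambda$.

Thus, if $\Phi$ is as in Theorem 1.1 and is not exceptional, then $\lambda\star\Phi=\Phi$ forces $\lambda=\delta_1$.

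## 3. Isometries for the Mazur–Orlicz $F$-norm

The following proposition replaces the equality case of Lamperti's inequality.

**Proposition 3.1.** *Let $\Phi$ be as in Theorem 1.1 and let $\alpha,\alpha'>0$. Suppose that $a,c\in L_\Phi(\mathcal N,\nu)$ satisfy*
$$\rho(sa+tc)=\alpha\Phi(s)+\alpha'\Phi(t),\qquad s,t\in\mathbb R.\tag{3.1}$$
*Then $a$ and $c$ are disjoint. If $\Phi$ is not exceptional, then $a$ is a partial isometry of rank $\alpha$.*

*Proof.* We may assume that $a,c$ are self-adjoint.

If $\Phi$ is not exceptional, apply Deny's theorem to the spectral distributions of $|a|$, $|c|$ and $|a\pm c|$. These operators are then projections of ranks $\alpha$, $\alpha'$ and $\alpha+\alpha'$, so (P3) applies with $p=1$. (A reduction to $L_1$ is also used in [9].)

Now let $\Phi$ satisfy (1.1), and merge the two summands if $p_1=p_2$. Each $\Phi_j$ is a linear combination of $\Phi$ and $\Phi(\beta\,\cdot)$. If $\Phi_j\neq0$, then $\int_1^\beta\Phi_j(vt)v^{-p_j-1}dv$ is a positive multiple of $t^{p_j}$. Hence (3.1) holds with $|t|^{p_j}$ in place of $\Phi$. If some such $p_j$ differs from $2$, then (P3) applies.

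It remains to consider the case $\Phi(\beta t)=\beta^2\Phi(t)$. Let $r$ run through the numbers $\beta^{-k}$, $k\ge1$. For $y=a$ and $y=a\pm rc$ we have $\rho(ty)=\|y\|_2^2\Phi(t)$. Since $\Phi(t)/t^2$ is not constant, some Fourier coefficient $\int_1^\beta\Phi(t)t^{-3-i\omega}dt$, with $0\neq\omega\in\frac{2\pi}{\log\beta}\mathbb Z$, is nonzero. Integrating against $t^{-3-i\omega}$ gives $\nu(|y|^{2+i\omega})=\nu(|y|^2)$. So the spectrum of $|y|$ lies in $\Gamma=\{0\}\cup e^{2\pi\mathbb Z/\omega}$.

The distribution functions of these operators are constant on the gaps of $\Gamma$. Applying (P1) at the midpoints of the gaps, we find $\varepsilon>0$ such that
$$|d(t;a\pm rc)-d(t;a)|\le d(\varepsilon t/r;c),\qquad t>0.$$
Integrate over $(s,\infty)$, where $s>0$. Since $c\in L_2$,
$$\nu\big((|a\pm rc|-s)_+\big)=\nu\big((|a|-s)_+\big)+o(r^2).$$
Put $w=\operatorname{sgn}(a)e^{|a|}(s,\infty)$ and $w_r=e^{irm}we^{-irm}$, where $m\in\mathcal N_h$. By (P1), $\nu(w_ry)-s\|w\|_1\le\nu((|y|-s)_+)$, with equality when $r=0$ and $y=a$. Therefore
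$$\nu\big((w_r+w_{-r}-2w)a\big)+r\,\nu\big((w_r-w_{-r})c\big)\le o(r^2),$$
that is, $2\nu(i[m,w]c)\le\nu([m,[m,w]]a)$.

Replacing $m$ by its small real multiples, we get $\nu([m,w]c)=0$ for all $m$. Thus $c$ commutes with $w$ for every $s$, and hence with $a$. Regard $a,c$ as functions. Where $a\ne0$, the numbers $|a+rc|\in\Gamma$ converge to an isolated point of $\Gamma$, so $c=0$ there. ∎

*Proof of Theorem 1.1.* The mapping $T$ preserves $\rho$. By Proposition 3.1, it sends orthogonal $\tau$-finite projections to disjoint operators. The rest is Yeadon's construction [22], which we recall. Note that $\rho(x_n)\to0$ implies $Tx_n\to0$ in measure.

For a $\tau$-finite projection $e$, let $Te=u_eb_e$ be the polar decomposition and put $J(e)=s(b_e)$. By disjointness, $u_e$, $b_e$ and $J(e)$ are additive on orthogonal projections. Let $x\in(e\mathcal Me)_h$. Uniform approximation by spectral step functions yields a self-adjoint $J(x)\in J(e)\mathcal NJ(e)$ which commutes with $b_e$ and satisfies
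$$Tx=u_eb_eJ(x),\qquad J(x^2)=J(x)^2.$$
The first identity determines $J(x)$. So $J$ is linear, injective and independent of $e$. It is normal on $e\mathcal Me$, since $e\ge e_i\downarrow0$ implies $b_eJ(e_i)\to0$ in measure.

For $e\le e'$ and $x\in\mathcal M$ we have
$$J(exe)=J(e)J(e'xe')J(e),\qquad u_e=u_{e'}J(e),\qquad b_e=b_{e'}J(e).$$
Hence $J(exe)$, $u_e$ and the spectral projections of $b_e$ converge strongly as $e\uparrow\mathbf 1$. The limits define $J$, $u$ and $b$. The mapping $J$ is normal because its compressions are, so it is a Jordan homomorphism on all of $\mathcal M$. The last assertion of the theorem follows from that of Proposition 3.1. ∎

## 4. Preservation of the modular on the unit ball

In Sections 4 and 5, $\Phi\in\Delta_2$ is an Orlicz function and $I=(0,|I|)$ is an interval with $\nu(\mathbf 1)\le|I|\le\infty$. We denote by $L_\Phi(I)$ the real Orlicz space, and fix a real-linear isometry
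$$S:L_\Phi(I)\to L_\Phi(\mathcal N,\nu)_h$$
for the Luxemburg norms. Our aim in this section is the following result.

**Proposition 4.1.** *If $\|x\|\le1$, then $\rho(Sx)=\rho(x)$.*

### 4.1. A dichotomy

The range of $S$ is separable. So there are $\nu$-finite projections $p_1\le p_2\le\cdots$ whose supremum supports it. If $|I|<\infty$, we take $p_j=\mathbf 1$.

A *block of height $t$* is a function $t\chi_A$ with $\Phi(t)|A|=1$. It is *$\delta$-remote* if $|A|<\delta$ (when $|I|<\infty$), or if $A\subset(1/\delta,\infty)$ (when $|I|=\infty$). In the spirit of Kadec and Pełczyński [12], we distinguish whether or not the following holds.

$(*)$ *There are $\delta\in(0,|I|)$ and $p=p_j$ such that $\nu(p\,e^{|Sx|}(\delta,\infty))>\delta$ for every $\delta$-remote block $x$.*

**Lemma 4.2.** *If $(*)$ fails, then the conclusion of Proposition 4.1 holds.*

*Proof.* Choose $1/j$-remote blocks $x_j$ such that $y_j=Sx_j$ satisfies $\nu(p_je^{|y_j|}(1/j,\infty))\le1/j$. Then $y_jp_k\to0$ in measure for each $k$. We claim that, for $a$ in the range of $S$ and $s_j\in[0,1]$,
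$$\rho(a+s_jy_j)=\rho(a)+\rho(s_jy_j)+o(1).\tag{4.1}$$
This is a version of the Brezis–Lieb lemma [2]. By approximation, we may assume that $a=p_kap_k$ is bounded. Choose projections $q_j\le p_k$ with $\nu(p_k-q_j)\to0$ and $\|y_jq_j\|_\infty\to0$. Then $a-q_jaq_j$ and $y_j-(\mathbf 1-q_j)y_j(\mathbf 1-q_j)$ tend to $0$ in norm. The two compressions are disjoint, which proves (4.1). The same relation holds in $L_\Phi(I)$ for the sequence $x_j$.

Let $\rho(x)=t\le1$, and choose $s_j$ with $\rho(s_jx_j)=1-t$. Then $\|x+s_jx_j\|\to1$, so (4.1) gives $\rho(Sx)=1-\lim\rho(s_jy_j)$. The right-hand side depends only on $t$. Thus $\rho(Sx)=G(\rho(x))$ on the unit ball, where $G$ is continuous and $G(1)=1$.

Choosing instead $\rho(s_jx_j)=t'$, with $t+t'<1$, we get $G(t+t')=G(t)+G(t')$. Hence $G(t)=t$. ∎

### 4.2. Condition $(*)$ forces a Hilbert space

In this subsection we assume $(*)$. Put $t_0=\Phi^{-1}(1/\delta)$ if $|I|<\infty$, and $t_0=0$ otherwise.

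**Lemma 4.3.** *There are $\varepsilon,C>0$ with the following property. If $x$ is a $\delta$-remote block and $y=Sx$, then $\|py\|_1\ge\delta^2$, and $y=y'+z$ with self-adjoint $y',z$ such that*
$$\|z\|_\infty\le C,\quad(\mathbf 1-p)z(\mathbf 1-p)=0,\quad e^{|y'|}(0,t_0]=0,$$
$$\rho(y')\le1-\varepsilon,\qquad\|y'\|_2^2\le\|y\|_2^2-\varepsilon.$$

*Proof.* First, $\|py\|_1\ge\nu(p|y|)\ge\delta^2$.

Choose $L$ with $\Phi(L)\ge2/\delta$ and put $q=p\wedge e^{|y|}[0,L]$. Then $\nu(p-q)\le\delta/2$, so $\nu(q\,e^{|y|}(\delta,\infty))\ge\delta/2$. Also $\|yq\|_\infty\le L$. For $0<\theta<1$, put
$$y'=(\mathbf 1-\theta q)y(\mathbf 1-\theta q),\qquad z=\theta(qy+yq)-\theta^2qyq.$$
Let $f$ be smooth, even and convex, with $f=0$ on $[0,\delta/2]$ and $f'=1$ on $[\delta,\infty)$. By (P2) and (P4),
$$\nu(f(y))-\nu(f(y'))\ge\nu(f'(y')z)\ge\nu(f'(y)z)-C\|z\|_2^2\ge\theta\delta^2-C'\theta^2.$$
Fix $\theta$ so that the right-hand side is positive. For small $c>0$, both $\Phi-cf$ and $t^2-cf$ are non-decreasing on $[0,\infty)$. Since $\mu(y')\le\mu(y)$, the two inequalities for $y'$ follow.

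If $t_0>0$, then $p=\mathbf 1$, and we transfer $y'e^{|y'|}(0,t_0]$ from $y'$ to $z$. ∎

Every linear combination of such operators $z$ has rank at most $2\nu(p)$.

**Lemma 4.4.** *The norm of $L_\Phi(I)$ is equivalent to that of $L_2(I)$.*

*Proof.* **Step 1.** Let $t\ge s>t_0$ and $k=\lfloor\Phi(t)/\Phi(s)\rfloor$. There are $k$ disjoint $\delta$-remote blocks $x_i$ of height $t$, and $\|\sum r_ix_i\|\le t/s$. The space $L_1(\mathcal N,\nu)$ has cotype $2$ [21], and $\|py\|_1\le C\|y\|$. Hence
$$\delta^2\sqrt k\le C\,\mathbb E\Big\|\sum r_ipSx_i\Big\|_1\le C't/s.$$
Thus
$$\Phi(t)/t^2\le C_0\,\Phi(s)/s^2,\qquad t\ge s>t_0.\tag{4.2}$$

**Step 2.** It suffices to show that the product of $\inf_{t>t_0}\Phi(t)/t^2$ and $\inf\{\|x\|_2^2:x\text{ simple},\ \|x\|=1\}$ is positive. Suppose that it is zero. For $R\ge C_0$, put $\Omega(0)=0$ and
$$\Omega(v)=\inf_{t>t_0}\Phi(t)\Big(1+R\frac{v^2}{t^2}\Big)\ \ (v>0),\qquad m_R=\inf\{\rho_\Omega(x):x\text{ simple},\ \|x\|=1\}.$$
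The function $\Omega(\sqrt v)$ is concave. By (4.2), $\Omega\ge\Phi$, so $m_R\ge1$. Our assumption gives $\eta:=2m_R/R\to0$ as $R\to\infty$.

Since $\nu(\mathbf 1)\le|I|$, singular value functions over $\mathcal N$ are functions on $I$. Using $\Omega(sv)\ge s^2\Omega(v)$ for $s\le1$, we obtain
$$\rho_\Omega(y)\ge m_R\min(1,\|y\|)^2,\qquad y\in L_\Phi(\mathcal N,\nu).\tag{4.3}$$

For fixed values of $x$, the minimization over the measures of its level sets is a linear program with two constraints. So in the definition of $m_R$ it suffices to consider $x=v_1\chi_{A_1}+v_2\chi_{A_2}$, with $A_j\subset(1/\delta,\infty)$ if $|I|=\infty$. Choose such an $x$ and $t_1,t_2>t_0$ with
$$\sum_j|A_j|\Phi(t_j)(1+Rv_j^2/t_j^2)\le(1+\varepsilon)m_R.$$
Cut $A_j$ into sets of measure $1/\Phi(t_j)$ and a remainder of measure $\theta_j/\Phi(t_j)$, where $\theta_j<1$. Then $x=\sum\lambda_ix_i+x'$, where the $x_i$ are disjoint $\delta$-remote blocks and
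$$\sum(1+R\lambda_i^2)\le(1+\varepsilon)m_R.$$
In particular, $\sum\lambda_i^2\le\eta$. Also $\theta_jv_j^2/t_j^2\le\eta$, so (2.1) and (4.2) give $\rho(x')\le2(\sqrt\eta+C_0\eta)$. Hence $\|\sum r_i\lambda_ix_i\|\to1$ as $R\to\infty$.

Write $Sx_i=y_i'+z_i$ as in Lemma 4.3. The operator $Z=\sum r_i\lambda_iz_i$ has bounded rank and $\mathbb E\|Z\|_2^2\le C\eta$. Since $\Phi(t)\le C(t+t^2)$, it follows that $\mathbb E\|Z\|\to0$.

Now apply (4.3) and (P3). The latter holds for $\Omega$, which is the increasing limit of the continuous functions $\min(\Omega(v),nv^2)$. We get
$$(1-o(1))m_R\le\mathbb E\rho_\Omega\Big(\sum r_i\lambda_iy_i'\Big)\le\sum\rho_\Omega(\lambda_iy_i')\le\sum(1+R\lambda_i^2)\rho(y_i')\le(1-\varepsilon^2)m_R.$$
This is a contradiction. ∎

**Lemma 4.5.** *The function $\Phi$ is proportional to $t^2$.*

*Proof.* Let $K=\sup\|x\|_2/\|x\|$. Let $\ell$ be the Lipschitz constant of $\|\cdot\|$ on the unit sphere of $L_2(I)$ with respect to the angle. If $\ell=0$, the two norms are proportional, and testing on functions with one or two nonzero values proves the lemma. Suppose that $\ell>0$.

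By (P1), passing to singular value functions does not increase angles. Hence, over any algebra of total trace at most $|I|$,
$$\|Y\|_2\le K\|Y\|,\qquad\|Y+\theta V\|\le\sqrt{1+\theta^2}\,\big(\|Y\|+\ell\theta\|V\|_2\big)\tag{4.4}$$
whenever $Y,V$ are self-adjoint, orthogonal in $L_2$, and $\|V\|_2\le\|Y\|_2$.

**Step 1.** Fix $\eta>0$. Subdividing a nearly extremal arc, we find orthonormal simple functions $x,v$ and $0<\theta<\eta$ with
$$\|x-\theta v\|\le\|x\|-(\ell-\eta)\theta.$$
Choose also a simple $x^0$ with $\|x^0\|_2=1$ and $K\|x^0\|\le1+\eta$. We may assume that the three functions are supported in a bounded interval $B$, lying in $(1/\delta,\infty)$ if $|I|=\infty$.

Divide $B$ into $n$ equal parts with indicators $e_i$. Put $b_i=Se_i$, and define $t_n$ by $\Phi(t_n)=n/|B|$. Then $t_n^2$ is comparable to $n$. For large $n$, write $t_nb_i=y_i'+z_i$ as in Lemma 4.3.

Let $(X_i,D_i,X_i^0)=r_i\,(x,v,x^0)(\omega_i)$, where the $\omega_i$ are independent and uniform on $B$. Over $\tilde{\mathcal N}=L_\infty(\mathbb P)\bar\otimes\mathcal N$, with trace $\tilde\nu$, put
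$$Y=\sum X_ib_i,\qquad V=t_n^{-1}\sum D_iy_i',\qquad W=t_n^{-1}\sum D_iz_i.$$
Since $S$ is an isometry, the law of large numbers gives
$$\|Y\|\to\|x\|,\qquad\|Y-\theta(V+W)\|\to\|x-\theta v\|,\qquad\Big\|\sum X_i^0b_i\Big\|\to\|x^0\|.$$
We have $\|Y\|_2=\|\sum X_i^0b_i\|_2$, so $\limsup\|Y\|_2\le1+\eta$ by (4.4). Moreover, $V\perp Y$. Since $t_n^2|B|/n=\|t_ne_i\|_2^2\le K^2$, we also have $\|V\|_2^2\le\|Y\|_2^2-\varepsilon K^{-2}$.

**Step 2.** We claim that $\tilde\nu(g(Y)W)\to0$ for every continuous $g$ with $|g(t)|\le C(1+|t|)$.

First let $g(t)=e^{i\xi t}$. As in Lindeberg's method, expand $\nu(g(Y)z_i)$ to first order in $X_i$. By (P4) and truncation of $b_i$, the remainder is at most $C\xi^2\|b_i\|_2^2$. Since $\mathbb ED_i=\mathbb ED_iX_i=0$,
$$|\tilde\nu(g(Y)W)|\le C\xi^2t_n^{-1}\sum\|b_i\|_2^2\to0.$$
The operators $W$ have bounded rank. They are bounded in $L_4$, since only paired indices contribute to $\tilde\nu(W^4)$. So they are bounded in $L_1$, and the claim extends to $g\in C_0(\mathbb R)$. Finally, if $g$ vanishes on $[-L,L]$, where $L\ge1$, then $\|g(Y)\|_{4/3}^{4/3}\le CL^{-2/3}\|Y\|_2^2$. This proves the claim.

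Put $f_\sigma(t)=\inf_s\big(\Phi(s)+(t-s)^2/\sigma\big)$. This function is even and convex, has a Lipschitz derivative, and satisfies $0\le\Phi-f_\sigma\le\sigma(\Phi')^2$. By Lemma 4.4 and (2.1), $\Phi'(Y/\|x\|)$ is bounded in $L_2$. So (P2) and the claim give
$$\rho\big((Y-\tfrac\theta2W)/\|x\|\big)\ge\rho(Y/\|x\|)-C\sigma-o(1).$$
Hence $\liminf\|Y-\frac\theta2W\|\ge\|x\|$.

**Step 3.** We have $2Y-\theta W=(Y-\theta(V+W))+(Y+\theta V)$. By the triangle inequality and (4.4),
$$2\|x\|\le2\|x\|-(\ell-\eta)\theta+\ell\theta\sqrt{(1+\eta)^2-\varepsilon K^{-2}}+C\theta^2,$$
where $C$ does not depend on $\eta$. Dividing by $\theta$ and letting $\eta\to0$, we obtain $\ell\le\ell\sqrt{1-\varepsilon K^{-2}}$, a contradiction. ∎

Proposition 4.1 is trivial for quadratic $\Phi$, so it follows from Lemmas 4.2 and 4.5.

## 5. Characterization of isometries for the Luxemburg norm

In Subsections 5.1–5.3 we assume that $\Phi$ is not exceptional and that its even extension is not a polynomial. The key result is the following.

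**Proposition 5.1.** *If $0<|A|<\infty$, then $S\chi_A$ is a partial isometry of rank $|A|$.*

### 5.1. Images of small sets

As in the isomorphic theory [11], we study $S$ on fine partitions. Take nested partitions of $A$ into $n=2^k$ sets $A_i$ of equal measure, and define $t_n$ by $\Phi(t_n)=n/|A|$. Put
$$b_i=S\chi_{A_i},\qquad u_i=\operatorname{sgn}(b_i)\,e^{|b_i|}[\tfrac12,2],\qquad w_n=\frac1{|A|}\sum_i\operatorname{rk}u_i.$$
Let $\lambda_n=|A|^{-1}\sum_i\nu(e^{|b_i|}(\cdot))$, a measure on $(0,\infty)$. By Proposition 4.1, $\lambda_n\star\Phi=\Phi$ on $[0,t_n]$. In particular, $\int\Phi\,d\lambda_n=\Phi(1)$ for large $n$.

The next lemma adapts the extreme ray argument of Choquet and Deny [4].

**Lemma 5.2.** *We have $\lambda_n(Q)\to0$ for each compact $Q\subset(0,\infty)\setminus\{1\}$. In particular, $\limsup w_n\le1$.*

*Proof.* Let $\mathcal B$ be the closed convex hull of the functions $\Phi_t=\Phi(t\,\cdot)/\Phi(t)$ for locally uniform convergence. It is compact by (2.1). Let $\mathcal C$ be the closed cone with base $\mathcal B$.

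Suppose that $\lambda_n|_Q\to\Lambda\ne0$ weakly along a subsequence. Then $\Phi-\Lambda\star\Phi\in\mathcal C$, and hence $f-\Lambda\star f\in\mathcal C$ for all $f\in\mathcal C$. If $f$ is an extreme point of $\mathcal B$, then $(\Lambda|_U)\star f$ is therefore a multiple of $f$ for every Borel set $U$. Shrink $U$ to a point of $\operatorname{supp}\Lambda$. We find $\beta>1$ such that $f(\beta t)=f(\beta)f(t)$ for all extreme $f$.

By Choquet's theorem, there is a finite measure $\pi$ on the extreme points such that
$$\Phi(\beta^kt)=\int f(\beta)^kf(t)\,d\pi(f),\qquad k\in\mathbb Z.$$
Thus $\Phi(\beta t)/\Phi(t)$ has limits as $t\to0$ and as $t\to\infty$, namely the essential infimum and supremum of $f(\beta)$.

By Milman's theorem, every extreme point is a limit of functions $\Phi_t$. So either some $\Phi_t$ is extreme, or $f(\beta)$ equals one of these two limits for every extreme $f$. In both cases $\Phi$ is exceptional, a contradiction. ∎

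### 5.2. Spectral averaging

For positive perturbations, estimates like the following go back to Birman and Solomyak [1]. We need an indefinite version.

**Lemma 5.3.** *Let $c$ be self-adjoint and let $u\in\mathcal F$ be a self-adjoint partial isometry. The formula*
$$(K_{c,u}g)(s)=\nu\big(u\,g(c+su)\big),\qquad g\in C_0(\mathbb R)\cap L_2(\mathbb R),$$
*defines an operator on $L_2(\mathbb R)$ of norm at most $\operatorname{rk}u$. For each $\xi>0$, it preserves the subspace of functions with $\operatorname{supp}\hat g\subset[-\xi,\xi]$.*

*Proof.* Put $q=u^2$. For $\operatorname{Im}z>0$, let $G_s=u(c+su-z)^{-1}q\in q\mathcal Nq$. By the resolvent identity, $q+sG_0$ has inverse $q-sG_s$ for every real $s$, and $G_s=G_0(q+sG_0)^{-1}$. In particular, the spectrum of $G_0$ contains no nonzero real number.

By Brown's theorem [3], there is a positive measure $m$ of mass $\nu(q)$ on this spectrum such that $\nu(F(G_0))=\int F\,dm$ for all $F$ holomorphic near it. Hence
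$$\nu\big(u(c+su-z)^{-1}\big)=\int\frac{\zeta}{1+s\zeta}\,dm(\zeta).$$
For non-real $\zeta$ we have $\int_{\mathbb R}|\operatorname{Im}(s+1/\zeta)^{-1}|\,ds=\pi$. So $\|K_{c,u}P\|_1\le\nu(q)$ for every Poisson kernel $P$. Approximating $g\in C_c$ uniformly by its Poisson integrals, we get $\|K_{c,u}g\|_1\le\nu(q)\|g\|_1$.

Clearly $\|K_{c,u}g\|_\infty\le\nu(q)\|g\|_\infty$, so interpolation gives the norm estimate. The last assertion follows from (P4) and the Paley–Wiener theorem [19]. ∎

We now regularize $\Phi$. Put $\Psi(t)=\int\Phi(st)\varphi(s)\,ds$, where $\varphi$ is a smooth probability density compactly supported in $(\frac12,1)$. Then $\Psi$ is a $\Delta_2$ Orlicz function, and
$$|\Psi^{(k)}(t)|\le C_k\Phi(t)|t|^{-k}\quad(t\ne0),\qquad\rho_\Psi(Sx)=\rho_\Psi(x)\quad(\|x\|\le1).\tag{5.1}$$
We take $\varphi$ concentrated so close to $1$ that $\Psi$ is not a polynomial.

The function $\Psi'$ is the sum of a bounded function with compact support and a function whose high derivatives are integrable. So its Fourier transform is continuous away from $0$, is not identically zero there, and is square integrable on $\{|\theta|>\xi\}$ for each $\xi>0$. Define the real odd function $g_\xi\in L_2(\mathbb R)$ by
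$$\hat g_\xi=\widehat{\Psi'}\,\chi_{\{|\theta|>\xi\}}.$$
Say that $\zeta\in L_2(\mathbb R)$ *has a gap* if $\hat\zeta$ vanishes on a neighbourhood of $[-\xi,\xi]$. For real $\zeta$ with a gap and with $\int|\Psi'\zeta|<\infty$, we have
$$\int\Psi'\zeta=\langle g_\xi,\zeta\rangle.\tag{5.2}$$
Indeed, let $\hat\psi\in C_c^\infty$ and $\psi(0)=1$. Then $(\Psi'-g_\xi)\psi(\cdot/R)$ is orthogonal to $\zeta$ for large $R$, and we let $R\to\infty$.

Let $\mathcal D$ be the space of real even functions in $C_c^\infty(\mathbb R\setminus\{0\})$. Their derivatives are dense among the real odd $L_2$-functions. For self-adjoint $y\in L_\Phi$ and $a\in\mathcal F$, define the symmetrized spectral shift function
$$\sigma_{y,a}(t)=\tfrac12\operatorname{sgn}(t)\big(d(|t|;y+a)-d(|t|;y)\big).$$
For $f\in\mathcal D\cup\{\Psi\}$ and $R\ge2\|a\|_\infty$,
$$\nu(f(y+a)-f(y))=\int f'\sigma_{y,a},\qquad|\sigma_{y,a}|\le\operatorname{rk}a,\qquad\int_{|t|>R}|\Psi'\sigma_{y,a}|\le\frac{C\|a\|_\infty\rho(y)}R.\tag{5.3}$$
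The last estimate holds because both distribution functions lie between the two values $d(|t|\pm\|a\|_\infty;y)$.

A *test function* is a real function $\kappa$ with a gap and with $\hat\kappa\in C_c^\infty$. For self-adjoint $c,b\in L_\Phi$, put
$$\Theta_f^\kappa(c,b)=-\int\kappa'(s)\,\nu(f(c+sb))\,ds.$$
For $u$ as in Lemma 5.3, we have
$$\Theta^\kappa_f(c,u)=\langle\kappa,K_{c,u}f'\rangle\quad(f\in\mathcal D),\qquad\Theta^\kappa_\Psi(c,u)=\langle\kappa,K_{c,u}g_\xi\rangle.\tag{5.4}$$
The first identity is an integration by parts. It shows that $-\int\kappa'(s)\sigma_{c,su}\,ds$ is the odd part of $K_{c,u}^*\kappa$, which has a gap by Lemma 5.3. The second identity then follows from (5.2) and (5.3).

**Lemma 5.4.** *For every test function $\kappa$ and every $f\in\mathcal D$,*
$$\sum_i\sup_c|\Theta_f^\kappa(c,b_i)-\Theta_f^\kappa(c,u_i)|\to0\qquad(n\to\infty).$$
*If $w_n\to1$, this also holds for $f=\Psi$.*

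*Proof.* We omit $\kappa$ from the notation and put $\omega(t)=\min(1,|t|^N)$. Let $f\in\mathcal D$. The following three estimates hold uniformly in $c$.

- By (P1), $|\Theta_f(c,b)-\Theta_f(c,b')|\le C\operatorname{rk}(b-b')$.
- For bounded $b$, $|\Theta_f(c,b)|\le C\|b\|_N^N$. Indeed, $\kappa'$ is the $N$-th derivative of a Schwartz function. For $b\in\mathcal F$, integrate by parts and use (P4). The general case follows by truncation.
- For bounded $b$, $|\Theta_f(c,u+b)-\Theta_f(c,u)-\Theta_f(c,b)|\le C\|b\|_\infty\operatorname{rk}u$. To see this, differentiate in the direction $u$, apply (P4) to $f'$ with $q=\infty$, and use $\int\kappa'=0$.

Truncating $b$ at height $1$, respectively $\eta\le1$, we deduce
$$|\Theta_f(c,b)|\le C\rho_\omega(b),\qquad|\Theta_f(c,u+b)-\Theta_f(c,u)|\le C\big(\eta\operatorname{rk}u+\eta^{-N}\rho_\omega(b)\big).\tag{5.5}$$
Here $C$ depends only on $\kappa$, the support of $f$ and finitely many derivatives of $f$.

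Since $\omega/\Phi$ tends to $0$ at $0$ and at $\infty$, Lemma 5.2 gives $\sum_i\rho_\omega(b_i-u_i)\to0$. This proves the first assertion.

By (5.1), a dyadic partition of unity gives $\Psi(t)=\sum_{k\in\mathbb Z}\Phi(2^k)f_k(2^{-k}t)$. Here the $f_k\in\mathcal D$ are non-negative, are supported in $\frac12\le|t|\le2$, and have uniformly bounded derivatives of each order. By (5.5), the terms with $|k|>L$ contribute at most $C\rho_{\Omega_L}(b)$ to $\Theta_\Psi(c,b)$, where
$$\Omega_L(t)=\sum_{|k|>L}\Phi(2^k)\,\omega(2^{-k}t)\le4\Phi(t).$$
If $w_n\to1$, then the integral of $\Phi\,d\lambda_n$ outside $[\frac12,2]$ tends to $0$. Hence
$$\limsup_n\sum_i\big(\rho_{\Omega_L}(b_i)+\rho_{\Omega_L}(u_i)\big)\le2|A|\,\Omega_L(2).$$
This tends to $0$ as $L\to\infty$, and the first assertion applies to the sum of the remaining terms. ∎

### 5.3. The proof of Proposition 5.1

We first show that no part of the modular escapes to $0$ or $\infty$.

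**Lemma 5.5.** *We have $w_n\to1$.*

*Proof.* Fix $\xi$ with $g:=g_\xi\ne0$, and let $\varepsilon>0$. Choose a test function $\kappa$ with $\|\kappa\|_2=1$ and $\langle\kappa,g\rangle\ge(1-\varepsilon)\|g\|_2$. Choose translates $\kappa_j=\kappa(\cdot+s_j)$, $1\le j\le k$, with $\|\sum\kappa_j\|_2\le\varepsilon k$. For small $\gamma>0$,
$$m_0=\Big(1-\gamma\sum_j\|\kappa_j'\|_1\Big)\delta_0+\gamma\sum_j|\kappa_j'|\,ds,\qquad m_j=m_{j-1}-\gamma\kappa_j'\,ds$$
are probability measures with all moments finite.

Let $B$ be a cell of one of our partitions, so fine that $|B|\int\Phi(s+t)\,dm_j(t)<1$ for all $j$ and all $s\in\{0,s_1,\dots,s_k\}$. Below, sums over $i$ run over $A_i\subset B$. Put
$$w=\liminf_n|B|^{-1}\sum\operatorname{rk}u_i,$$
and pass to a subsequence realizing this limit. It suffices to prove that $w\ge(1-3\varepsilon)/(1+\varepsilon)$. The lemma then follows by averaging over $B$.

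For a probability measure $m$, let $Z_m=\sum X_ib_i$, where the $X_i$ are independent with law $m$. Put
$$E_j^n(f,a)=\frac1{\gamma|B|}\Big(\mathbb E\,\nu(f(a+Z_{m_j}))-\mathbb E\,\nu(f(a+Z_{m_{j-1}}))\Big).$$

**Step 1.** Let $f\in\mathcal D$ and $a\in\mathcal F_h$. Differentiating along the segment $m(\theta)$ from $m_{j-1}$ to $m_j$ gives
$$E_j^n(f,a)=\frac1{|B|}\int_0^1\sum_i\mathbb E\,\Theta_f^{\kappa_j}\big(a+Z_{m(\theta)}-X_ib_i,\,b_i\big)\,d\theta.$$
By Lemma 5.4, we may replace the second argument by $u_i$ with an error $o(1)$. Now use (5.4), Lemma 5.3 and weak compactness. Along a further subsequence,
$$E_j^n(f,a)\to\langle f',\zeta_j(a)\rangle\qquad(f\in\mathcal D),$$
where $\zeta_j(a)$ is odd, has a gap, and $\|\zeta_j(a)\|_2\le w$. The same argument along the segment from $m_0$ to $m_k$ gives $\|\sum_j\zeta_j(0)\|_2\le w\varepsilon k$.

**Step 2.** For $f\in\mathcal D\cup\{\Psi\}$ we have $E_j^n(f,a)-E_j^n(f,0)=\int f'\sigma_n$, where
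$$\sigma_n=\frac1{\gamma|B|}\big(\mathbb E\sigma_{Z_{m_j},a}-\mathbb E\sigma_{Z_{m_{j-1}},a}\big).$$
By (5.3), these functions are uniformly bounded, and the tails of $\int|\Psi'\sigma_n|$ are uniformly small. By Step 1, they converge weakly in $L_2$ to $\zeta_j(a)-\zeta_j(0)$. Hence, by (5.2),
$$E_j^n(\Psi,a)-E_j^n(\Psi,0)\to\langle g,\zeta_j(a)-\zeta_j(0)\rangle.\tag{5.6}$$

**Step 3.** Let $s\in\{0,s_1,\dots,s_k\}$. By the law of large numbers, $s\chi_B+\sum X_i\chi_{A_i}$ lies in the unit ball with probability tending to $1$. All moments of its norm are bounded. So (5.1) gives
$$\mathbb E\rho_\Psi(sS\chi_B+Z_{m_j})\to|B|\int\Psi(s+t)\,dm_j(t).$$
Consequently,
$$E_j^n(\Psi,s_jS\chi_B)-E_j^n(\Psi,0)\to\langle\kappa,g\rangle-\langle\kappa_j,g\rangle.\tag{5.7}$$

The functions $a\mapsto E_j^n(\Psi,a)$ are Lipschitz on bounded sets, uniformly in $n$. Choose $a_j\in\mathcal F_h$ so close to $s_jS\chi_B$ that the limits in (5.6) and (5.7) differ by at most $\varepsilon\|g\|_2$. Summing over $j$ and dividing by $k\|g\|_2$, we obtain $1-3\varepsilon\le w+w\varepsilon$. ∎

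*Proof of Proposition 5.1.* Fix $\alpha>0$ with $\|\alpha\chi_A\|\le\frac12$. For each $n$, take arbitrary signs $r_i$ and put
$$y=\alpha\sum r_ib_i,\qquad c_i=y-\alpha r_iu_i,\qquad K_n=\frac1{|A|}\sum K_{c_i,u_i}.$$
Since the signs are arbitrary, the limits in Steps 1 and 2 are uniform in them.

**Step 1.** By (5.1), the function $\rho_\Psi(y+sb_i)-|A_i|\Psi(\alpha r_i+s)$ is constant for $|s|\le t_n/2$. It is $O((1+|s|)^N)$ everywhere, and $t_n\ge cn^{1/N}$. So for any $\xi>0$ and any test function $\kappa$,
$$\Theta_\Psi^{\kappa(\cdot+\alpha r_i)}(y,b_i)=|A_i|\langle\kappa,g_\xi\rangle+o(1/n).$$
Sum over $i$ and apply Lemmas 5.4 and 5.5 together with (5.4). We get $\langle\kappa,K_ng_\xi\rangle\to\langle\kappa,g_\xi\rangle$.

Test functions approximate $g_\xi$ in $L_2$, and $\|K_n\|\le w_n\to1$. Therefore
$$\|K_ng_\xi-g_\xi\|_2\to0\qquad\text{for every }\xi>0.$$

**Step 2.** The Fourier transform of $\Psi''$ is real and even. Choose $0<\xi<\xi'$ such that it has no zero in $[\xi,\xi']$. Put $g=\pm(g_\xi-g_{\xi'})$, with the sign for which $\widehat{g'}\ge0$. Then
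$$\sup_{|t|\ge\eta}g'(t)<g'(0),\qquad\eta>0.\tag{5.8}$$
The functions $K_ng$ have Fourier support in $[-\xi',\xi']$ and converge to $g$ in $L_2$. Hence $(K_ng)'(0)\to g'(0)$.

Let $\pi_i$ be the joint spectral measure of left and right multiplication by $c_i$, at the vector $u_i\in L_2(\mathcal N,\nu)$. It has mass $\operatorname{rk}u_i$. By Duhamel's formula,
$$(K_{c_i,u_i}g)'(0)=\iint\int_0^1g'\big(\theta v+(1-\theta)v'\big)\,d\theta\,d\pi_i(v,v').$$
If $|v|\ge\eta$, then at least a third of the segment from $v$ to $v'$ lies outside $(-\eta/2,\eta/2)$. So (5.8) and $w_n\to1$ imply
$$\sum_i\|e^{|c_i|}[\eta,\infty)u_i\|_2^2\to0.$$
Put $v_i=e^{|c_i|}[0,\eta)u_i$. Then $\sum\|v_i-u_i\|_2^2\to0$, and
$$yv_i-\alpha r_iv_iu_i=c_iv_i+\alpha r_i[u_i,v_i],\qquad\|c_iv_i\|_2\le\eta\|u_i\|_2.$$

Let $0<\varepsilon<\alpha$. Let $h$ be an odd Lipschitz function with $|h|\le1=h(\alpha)$, supported in $\{t:||t|-\alpha|\le\varepsilon\}$. The joint functional calculus of left and right multiplications gives
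$$\|h(y)v_i-v_ih(\alpha r_iu_i)\|_2\le\operatorname{Lip}(h)\,\|yv_i-\alpha r_iv_iu_i\|_2.$$
Letting $n\to\infty$ and then $\eta\to0$, we obtain
$$\sum_i\|h(y)u_i-r_iu_i^2\|_2^2\to0.\tag{5.9}$$

**Step 3.** Put $a=S\chi_A$ and $q=e^{\alpha|a|}[\alpha-\varepsilon,\alpha+\varepsilon]$. Taking all $r_i=1$ in (5.9) gives $\sum\|(\mathbf 1-q)u_i\|_2^2\to0$.

Now take random signs and put $U=\sum r_iu_i$. Then $\mathbb E\|U\|_2^2\to|A|$ and $\mathbb E\|(\mathbf 1-q)U\|_2^2\to0$. By (5.9), $\mathbb E\,\nu(h(y)U)\to|A|$. Since $\|h(y)\|_2$ is bounded,
$$|A|=\lim\mathbb E\,\nu(h(y)qU)\le\nu(q)^{1/2}|A|^{1/2}.$$
Letting $\varepsilon\to0$, we get $\nu(e^{|a|}\{1\})\ge|A|$. But $\rho(\alpha a)=|A|\Phi(\alpha)$. Hence $|a|$ is a projection of trace $|A|$. ∎

### 5.4. The proof of Theorem 1.2

*Proof of Theorem 1.2 and Corollary 1.3.* We first show that $\rho(Sx)=\rho(x)$ for every simple function $x$.

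Suppose that $\Phi$ is exceptional or an even polynomial. Then, for some $\beta>1$ and $m\ge1$, the function $\Phi(\beta^m\cdot)$ is a linear combination of the $\Phi(\beta^j\cdot)$, $0\le j<m$. The function $t\mapsto\rho(tSx)-\rho(tx)$ satisfies the same recurrence. It vanishes for small $t$ by Proposition 4.1, so it vanishes identically.

Otherwise, let $A,B$ be disjoint sets of finite measure. Apply Proposition 5.1 to $S$, and to its composition with the change of sign on $B$. The operators $S\chi_A$, $S\chi_B$ and $S\chi_A\pm S\chi_B$ are partial isometries of ranks $|A|$, $|B|$ and $|A|+|B|$. By (P3), $S\chi_A$ and $S\chi_B$ are disjoint. Hence $\mu(Sx)=\mu(x)$ for simple $x$.

Together with Proposition 3.1 and density, this proves the real case of Corollary 1.3.

Now let $T$ be as in Theorem 1.2, and let $x\in\mathcal F$ be such that $|x|$ has finite spectrum. Write $x=w|x|$ with $w\in\mathcal M$ unitary, and put $I=(0,\tau(\mathbf 1))$. Since $\mathcal M$ is atomless, there is a trace-preserving normal $*$-homomorphism $\iota:L_\infty(I)\to\mathcal M$ whose range contains $|x|$. Applying the above to $Sf=(T(w\,\iota(f)))^\sharp$, we get $\rho(Tx)=\rho(x)$.

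By density, $T$ preserves the modular. So it is an isometry for the Mazur–Orlicz $F$-norms, and Theorem 1.1 completes the proof. The complex case of the corollary is a special case. ∎

**Remark 5.6.**

(i) *The $\Delta_2$-condition cannot be omitted.* Let $\Phi=I_0-1$, where $I_0(|z|)=\int_{\mathbb T}e^{\operatorname{Re}(\zeta z)}d\zeta$ is the modified Bessel function. Equip $(0,1)^2\times\mathbb T$ with one third of the product probability measure, and identify it with $(0,\frac13)$. Put
$$(Tx)(s,t,\zeta)=x(s)+\zeta x(t).$$
Then $\rho(Tx)=\frac13\big((1+\rho(x))^2-1\big)$, so $\rho(Tx)\le1$ exactly when $\rho(x)\le1$. Thus $T$ is an isometry of $L_\Phi(0,1)$ into itself which does not preserve disjointness. For finite traces, we do not know whether the $\Delta_2$-condition at infinity alone, as assumed in [18], suffices in Theorem 1.2.

(ii) *The trace condition cannot be omitted.* For small $\sigma>0$, extend $(1+3t^2)/4$ from $[1-\sigma,1]$ by its tangent lines. On $[\frac12,1]$, let $\phi$ be the maximum of this function and $t^{3/2}$. The rule $\phi(2t)=2^{3/2}\phi(t)$ extends $\phi$ to a convex function. Put $\Phi=t^2+\varepsilon\phi$, with $\varepsilon$ so small that $\|x\|_2\in[1-\sigma,1]$ on the unit sphere of $L_\Phi(0,1)$.

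Let $\mathcal N=L_\infty(0,1)\oplus B(L_2(0,1))$ with the trace $\alpha\int\oplus\,\alpha'\mathrm{Tr}$, where $\alpha'(1+\frac34\varepsilon)=\alpha(2^{-3/2}-\frac14)$. Put
$$Tx=\tfrac12x\oplus\langle\cdot,1\rangle x.$$
On the unit sphere, $\rho(Tx)=2^{-3/2}\alpha+\alpha'\varepsilon/4$, which equals $1$ for a suitable $\alpha$. So $T$ is an isometry, and it does not preserve disjointness.

(iii) *Atomlessness cannot be omitted.* If $\Phi(t)=t^2$ on $[0,1]$, then the Orlicz sequence space $\ell_\Phi$ (see [20]) is isometric to $\ell_2$.
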